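\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Del}{\mathsf{Del}}

\begin{document}

\title{A Peierls argument for Delaunay Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delaunay triangulation, continuum Potts model, Gibbs measures,
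phase transition, contours}

\begin{abstract}
We give a short proof of the phase transitions found by Adams and Eyers for
hard-core particles in the plane whose marks interact along Delaunay edges or
Delaunay triangles. One contour estimate covers all three of their models. It
yields both the infinite-volume Gibbs measures and the breaking of the mark
symmetry. The main idea is to fill a hole in the configuration completely, so
that each new particle has boundedly many Delaunay neighbours. No decay of the
interaction is needed, and the activity threshold does not depend on the
strength of the interaction.
\end{abstract}
\maketitle

\section{Introduction}

In a continuum Potts model every particle carries one of $q$ marks, and unlike
particles repel each other. At high activity one mark is expected to prevail.
Ruelle \cite{Rue71} proved this for the Widom--Rowlinson model \cite{WR70} by
adapting the contour argument of Peierls \cite{Pei36}, and Lebowitz and Lieb
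\cite{LL72} treated a soft repulsion. Later proofs \cite{CCK95,GH96} use
percolation in a random-cluster model. Bertin, Billiot and Drouilhet
\cite{BBD04} carried that method over to a finite range repulsion on the
Delaunay graph. Adams and Eyers \cite{AE16} then proved phase transitions for
three Delaunay models of infinite range, one with an edge interaction and two
with a triangle interaction. The subsequent papers \cite{AE19}, on a finite
range model without hard core, and \cite{AH21}, on constrained triangles, also
rest on the random-cluster method.

In this paper we prove the theorems of \cite{AE16} by a direct contour
argument. The original proof couples the model to a random-cluster measure,
bounds the Papangelou intensity of that measure by a separate calculation for
each potential, and passes by stochastic domination and coarse graining to site
percolation on $\Z^2$. The infinite-volume limit is taken from the entropy
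method of Dereudre, Drouilhet and Georgii \cite{DDG12}. We need none of these
steps. An interface between two marks passes everywhere either close to a hole
in the configuration or close to a small edge or triangle with unequal marks.
One elementary inequality (Lemma~\ref{lem-weights}) shows that both kinds of
defect are costly. The resulting bound on clusters of defects also makes large
holes rare, which is all that the infinite-volume limit requires.

A particular difficulty of Delaunay models is that a particle inserted into a
large hole may acquire arbitrarily many neighbours. In \cite{AE16} the decay of
the potential on long edges and thin triangles compensates for this. We instead
insert particles throughout the hole at once. Each new particle is then
surrounded, has boundedly many neighbours, and costs a bounded factor whatever
the potential is.

Several ingredients are borrowed. Gaining powers of the activity from the empty
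space along a contour is the mechanism of \cite{Rue71}, and taking contours to
be clusters of defects is standard since \cite{PS75}. That occupied cells force
small Delaunay triangles is used in \cite{Hag00,BBD04,AE16}.
Lemma~\ref{lem-weights} comes from the Fortuin--Kasteleyn expansion
\cite{FK72,Gri94}, and is the counterpart of the cluster count
\cite[(5.2)]{AE16}. The limit is taken by equicontinuity, as in
\cite[Chapter~4]{Geo88}, with the range of the interaction confined as in
\cite{DDG12}.

\section{Results}

\subsection{Setup}
Fix $q\ge2$, $\delta_0>0$ and $m\in\{2,3\}$. A marked configuration
$\bo=(\om,\sigma)$ consists of a locally finite set $\om\subset\R^2$ of
particles and a mark function $\sigma\colon\om\to\{1,\dots,q\}$. It is
\emph{hard-core} if distinct particles are at distance at least $\delta_0$. Its
restriction to $\La\subset\R^2$ is $\bo_\La$, and a function is \emph{local} if
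it is measurable and depends only on $\bo_\La$ for some bounded $\La$. Let
$\Pi^z_\La$ be the Poisson process of intensity $z$ in $\La$, and $\bPi^z_\La$
the same process with independent uniform marks. Discs $B(x,r)$ are open, and a
disc is \emph{empty} if it contains no particle.

Let $\Del_k(\om)$ be the family of $k$-point sets of the form
$\om\cap\partial B$ with $B$ an empty disc. We use the following classical fact
(see \cite{Mol94}). If no four particles lie on a circle and the empty discs
have bounded radii, then $\Del_3(\om)$ is a locally finite edge-to-edge
triangulation of the plane with vertex set $\om$ and edge set $\Del_2(\om)$.

The elements of $\Del_m(\om)$ are called \emph{tiles}. We put
$\delta_\sigma(\tau)=1$ if $\sigma$ is constant on the tile $\tau$. Otherwise
we put $\delta_\sigma(\tau)=0$ and call $\tau$ \emph{frustrated}. A \emph{type
potential} is a bounded, measurable, shift-invariant function $\phi\ge0$ on the
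set of possible tiles of hard-core configurations. Writing $\ell(\tau)$ for the
length of an edge and $\alpha(\tau)$ for the smallest angle of a triangle, the
models of \cite{AE16} are as follows, with $\beta>0$.
\begin{itemize}
\item[] \textbf{Edge model:} $m=2$ and
$\phi(\tau)=\log\big(1+\beta(\delta_0/\ell(\tau))^3\big)$.
\item[] \textbf{Triangle model I:} $m=3$ and
$\phi(\tau)=\beta\,\one\{\alpha(\tau)\ge\alpha_0\}$, where
$\alpha_0\in(0,\pi/3)$.
\item[] \textbf{Triangle model II:} $m=3$ and
$\phi(\tau)=\log\big(1+\beta\alpha(\tau)^3\big)$.
\end{itemize}

For a bounded Borel set $\La$, let $\Del_{3,\La}(\om)$ consist of the Delaunay
triangles whose closed circumdisc meets $\La$, and let $\Del_{2,\La}(\om)$
consist of their sides. The Hamiltonian is
\[
H_\La(\bo)=\sum_{\tau\in\Del_{m,\La}(\om)}\phi(\tau)\big(1-\delta_\sigma(\tau)\big)
\]
if $\om$ is hard-core, and $+\infty$ otherwise.\footnote{In \cite{AE16} the
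hard core is imposed along Delaunay edges. For hard-core boundary conditions in
general position this is equivalent, since a particle is joined to its nearest
neighbours by Delaunay edges. The definition of $\Del_{3,\La}$ is printed there
with the circumcircle. We use the closed disc, as in \cite{DDG12,AH21}, so that
every triangle which a particle in $\La$ can destroy is counted.} The Gibbs
distribution in $\La$ with boundary condition $\bo$ is given by
\[
\gamma_\La f(\bo)=\frac1{Z_\La(\bo)}\int f(\bzeta\cup\bo_{\La^{\rm c}})\,
\ex^{-H_\La(\bzeta\cup\bo_{\La^{\rm c}})}\,\bPi^z_\La(\dd\bzeta),
\]
provided the normalising constant $Z_\La(\bo)\le1$ is positive. In that case
$\bo$ is \emph{admissible} for $\La$. These distributions have the usual
consistency property $\gamma_\La\gamma_\Delta=\gamma_\La$ for
$\Delta\subset\La$, because the terms of $H_\La$ which are absent from
$H_\Delta$ do not depend on the particles in $\Delta$.

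\begin{definition}
A probability measure $P$ on marked configurations is a \emph{Gibbs measure}
if, for every bounded Borel set $\La$, almost every configuration is admissible
and $P(f)=P(\gamma_\La f)$ for all bounded measurable $f$.
\end{definition}

\subsection{Results and remarks}
Call a tile \emph{small} if it lies on a circle of radius at most
$\frac52\delta_0$. Only the small tiles need to interact strongly.

\begin{theorem}[\textbf{Phase transition for general type potentials}]\label{thm-general}
There are positive constants $z_*$ and $J_*$, depending only on $q$, with the
following property. If $z\delta_0^2\ge z_*$ and the type potential satisfies
\begin{equation}\label{strong}
\phi(\tau)\ge J_*\qquad\text{for all small tiles }\tau,
\end{equation}
then there are at least $q$ distinct shift-invariant Gibbs measures.
\end{theorem}

The following consequence contains \cite[Theorems~2.4 and~2.6]{AE16}.

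\begin{theorem}[\textbf{Phase transition for the edge and triangle models}]\label{thm-models}
Let $\delta_0>0$, $\beta\ge125\,\ex^{J_*}$ and $z\ge z_*\delta_0^{-2}$. Then
the edge model, triangle model~II, and triangle model~I with
$\alpha_0\le\frac15$ each have at least $q$ distinct shift-invariant Gibbs
measures.
\end{theorem}

\begin{remark}[\textbf{Parameters}]
In \cite{AE16} the activity threshold for the edge model and for triangle
model~II depends on $\beta$; here it does not. The result for triangle model~I
is stated there for sufficiently small $\alpha_0$, and \cite[Lemma~5.1]{AE16}
requires $\alpha_0<1/(2\sqrt7)$, which is less than $\frac15$. We make no
attempt to optimise $z_*$ and $J_*$, and we do not discuss the existence of
Gibbs measures outside the stated range.
\end{remark}

\begin{remark}[\textbf{Potentials without decay}]
Theorem~\ref{thm-general} also applies to a large constant interaction
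$\phi\equiv\beta$ on all Delaunay edges, or on all Delaunay triangles. The hard
core, on the other hand, is essential to the proof.
\end{remark}

Section~\ref{sec-weights} contains the inequality for Potts weights, and
Section~\ref{sec-contours} the contour estimate. The theorems are deduced in
Section~\ref{sec-proofs}.

\section{Potts weights}\label{sec-weights}

Fix a bounded set $\La$. For a finite family $T$ of tiles, not necessarily from
the same configuration, put
\[
W(T)=\E\prod_{\tau\in T}\ex^{-\phi(\tau)(1-\delta_\sigma(\tau))},
\]
where the vertices in $\La$ have independent uniform marks and all other
vertices have mark~$1$. Adding a tile costs at most a fixed factor, however
strongly it interacts.

\begin{lemma}\label{lem-weights}
For any two finite families $S$ and $T$ we have
$W(S)\le q^{3\,\#(T\setminus S)}\,W(T)$.
\end{lemma}

\begin{proof}
All factors are at most $1$, so $W(S\cup T)\le W(T)$. It therefore suffices to
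show that $W(S\cup\{\tau\})\ge q^{-3}W(S)$ for $\tau\notin S$. Write each
factor of the product over $S$ as
$\ex^{-\phi}+(1-\ex^{-\phi})\delta_\sigma$ and multiply out. This gives a
nonnegative linear combination of the indicators of the events
\[
\{\sigma\text{ is constant on each member of }S'\},\qquad S'\subset S.
\]
Given such an event, the connected components formed by $S'$, isolated vertices
included, have mark $1$ if they leave $\La$, and have independent uniform marks
otherwise. So with conditional probability at least $q^{-3}$ all vertices of
$\tau$ have mark $1$, in which case the factor of $\tau$ equals $1$.
\end{proof}

\section{Contours}\label{sec-contours}

Until the end of Section~\ref{sec-symmetry} we rescale the plane so that
$\delta_0=\frac45$. Small tiles then lie on circles of radius at most $2$, and
the rescaled activity, again called $z$, is at least $z_*$. By the hard core
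there is an absolute constant $K$ such that no disc of radius $5$ contains more
than $K$ tiles.

Points of $\Z^2$ are called \emph{sites}, and the \emph{core} of a site $u$ is
$B(u,\frac1{10})$, of area $a=\pi/100$. Points in different cores are more than
$\delta_0$ apart. Fix a configuration $\xi$ consisting of one point in each
core, with no four points on a circle; independent uniform points almost surely
have this property. Let $\gamma_n$ be the Gibbs distribution in
$\La=[-n-\frac12,n+\frac12]^2$ whose boundary condition is $\xi$ with all marks
equal to $1$.

Under $\gamma_n$ the Delaunay triangles almost surely triangulate the plane.
The family $T_\om$ of tiles with a vertex in $\La$ is finite and contains all
frustrated tiles. Summing over the marks, we see that the positions
$\om=\zeta\cup\xi_{\La^{\rm c}}$ have density
\begin{equation}\label{density}
h(\om)=\mathrm{const}\cdot\one\{\om\text{ is hard-core}\}\,W(T_\om)
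\end{equation}
with respect to $\Pi^z_\La(\dd\zeta)$.

A site $u$ is \emph{vacant} if $B(u,1)$ is empty; such sites lie in $\La$. The
\emph{anchor} of a tile is the site nearest to its barycentre, with a fixed
rule for ties. A site is \emph{bad} if it is vacant or is the anchor of a small
frustrated tile. Two sites are \emph{adjacent} if their distance is at most
$10$, and a \emph{contour} is a connected component of the finite set of bad
sites. For $w\in\R^2$ and an integer $k\ge1$ consider the event
\[
L_k(w)=\big\{\text{some contour }\Gamma\text{ with }\#\Gamma\ge k
\text{ meets }B(w,12\,\#\Gamma)\big\}.
\]

\begin{proposition}\label{prop-peierls}
One can choose $z_*$ and $J_*$, depending only on $q$, such that $z\ge z_*$ and
\eqref{strong} imply $\gamma_n(L_k(w))\le3^{-k}$ for all $n$, $k$ and $w$.
\end{proposition}

We need one geometric observation.

\begin{lemma}\label{lem-disc}
If $y$ lies in the closure of an empty disc of radius greater than $2$, then
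$B(y,3)$ contains a vacant site.
\end{lemma}

\begin{proof}
Shrink the disc towards $y$ to an empty disc $B(c,2)$ with $|c-y|\le2$. A site
$u$ nearest to $c$ has $|u-c|<1$, so $B(u,1)\subset B(c,2)$ and $|u-y|<3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-peierls}]
Put $\eps_1=Kq^3\ex^{-J_*}$ and $\eps_2=q^{3K}/(az_*)$.

\medskip\noindent\textbf{Step 1: Frustrated tiles.}
Condition on the positions $\om$. By \eqref{strong} and
Lemma~\ref{lem-weights}, the probability that all members of a given family
$S\subset T_\om$ of small tiles are frustrated is at most
\[
\ex^{-J_*\#S}\,\frac{W(T_\om\setminus S)}{W(T_\om)}
\le\big(q^3\ex^{-J_*}\big)^{\#S}.
\]
The small tiles with anchor $u$ lie in $B(u,5)$, so there are at most $K$ of
them. For a finite set $U$ of sites, a union bound over the choice of one tile
per site gives
\begin{equation}\label{frustrated}
\gamma_n\big(\text{each }u\in U\text{ is the anchor of a small frustrated tile}
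\,\big|\,\om\big)\le\eps_1^{\#U}.
\end{equation}

\medskip\noindent\textbf{Step 2: Filling the holes.}
For a finite set $V$ of sites, let $G_V$ be the event that all sites of $V$ are
vacant and no other site adjacent to $V$ is vacant. It depends on the positions
only. We claim that
\begin{equation}\label{holes}
\gamma_n(G_V)\le\eps_2^{\#V}.
\end{equation}
We may assume $V\subset\La$. Take a hard-core $\om\in G_V$, choose a point
$y_u$ in the core of each $u\in V$, and let $\om'=\om\cup\{y_u\colon u\in V\}$.
The new particles are at distance at least $\frac9{10}$ from the old ones, so
$\om'$ is hard-core. Moreover, $\om'$ has no vacant site within distance $10$
of $V$.

A tile of $\om'$ without new particles is also a tile of $\om$, as the same
empty disc shows. A tile of $\om'$ containing $y_u$ lies on the boundary of an
empty disc, whose radius is at most $2$ by Lemma~\ref{lem-disc}. Such a tile
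therefore lies in $B(u,5)$. It follows that
$\#(T_{\om'}\setminus T_\om)\le K\#V$, and \eqref{density} and
Lemma~\ref{lem-weights} give
\[
h(\om')\ge q^{-3K\#V}h(\om).
\]
Now integrate $h$ over the configurations with exactly one particle in each
core of $V$. Let $D$ be the union of these cores. By the definition of the
Poisson process,
\[
1\ge z^{\#V}\int_{\{\om\cap D=\varnothing\}}
\Big(\int h(\om')\prod_{u\in V}\dd y_u\Big)\,\Pi^z_\La(\dd\zeta)
\ge\big(az\,q^{-3K}\big)^{\#V}\gamma_n(G_V),
\]
where $y_u$ ranges over the core of $u$. This proves \eqref{holes}.

\medskip\noindent\textbf{Step 3: Summing over contours.}
Suppose that $\Gamma$ is a contour and $V$ is the set of its vacant sites. Then
$G_V$ occurs, and each site of $\Gamma\setminus V$ is the anchor of a small
frustrated tile. By \eqref{frustrated} and \eqref{holes},
\[
\gamma_n(\Gamma\text{ is a contour})
\le\sum_{V\subset\Gamma}\eps_1^{\#(\Gamma\setminus V)}\eps_2^{\#V}
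=(\eps_1+\eps_2)^{\#\Gamma}.
\]
A connected set of $j$ sites is the range of a walk of $2(j-1)$ steps around a
spanning tree, started at any of its sites, and each site has fewer than $21^2$
neighbours. So at most $(25j)^2\,21^{4j}\le C^j$ connected sets of $j$ sites
meet $B(w,12j)$, where $C=25^2\cdot21^4$. Choose $J_*$ and $z_*$ such that
$\eps_1=\eps_2=1/(8C)$. Then
$\gamma_n(L_k(w))\le\sum_{j\ge k}4^{-j}\le3^{-k}$.
\end{proof}

\section{Proofs}\label{sec-proofs}

The first two subsections prove Theorem~\ref{thm-general}, with $z_*$ and $J_*$
as in Proposition~\ref{prop-peierls}. The third proves
Theorem~\ref{thm-models}.

\subsection{Existence of a Gibbs measure}
Let $P_n$ be the law of a sample of $\gamma_n$ translated by $-w$, where $w$ is
independent and uniform in $B(0,n/2)$. For each bounded Borel set $\Delta$,
consistency gives
\begin{equation}\label{finiteDLR}
P_n\gamma_\Delta=P_n\qquad\text{as soon as }\Delta\subset B(0,n/2).
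\end{equation}

For an integer $r\ge3$, let $F_r$ be the event that no disc $B(c,r)$ with
$|c|=2r$ is empty. It depends only on the particles in
$B(0,3r)\setminus B(0,r)$. An empty disc of radius $r$ contains a row of
$2r-3\ge r$ consecutive vacant sites, one of them within distance $1$ of its
centre. If that centre is at distance $2r$ from $w$, then $L_r(w)$ occurs.
Proposition~\ref{prop-peierls} thus gives
\begin{equation}\label{noholes}
P_n(F_r^{\rm c})\le3^{-r}.
\end{equation}

Let $\Delta\subset B(0,r)$. A disc $B(c_0,\rho)$ with $\rho\ge3r$ whose closure
meets $\Delta$ contains $B(c,r)$, where $c$ is a point of norm $2r$ nearest to
$c_0$. Indeed, $|c_0|<\rho+r$, so $|c-c_0|=\big||c_0|-2r\big|\le\rho-r$. Hence,
on $F_r$, every empty disc whose closure meets $\Delta$ has its closure in
$B(0,7r)$, and $\Del_{m,\Delta}(\om)$ is determined by the particles in
$B(0,7r)$. For hard-core configurations this has two consequences.
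\begin{itemize}
\item[(i)] On $F_r$ we have
$Z_\Delta(\bo)\ge\exp\big(-z|\Delta|-H_\Delta(\bo_{\Delta^{\rm c}})\big)\ge
c_r$ for a constant $c_r>0$, since $\phi$ and the number of tiles in $B(0,7r)$
are bounded.
\item[(ii)] If $f$ is bounded and local, then so is
$\one_{F_r}\gamma_\Delta f$.
\end{itemize}

By \eqref{finiteDLR}, \eqref{noholes} and (i), every event $A$ depending only
on $\bo_\Delta$ satisfies
\[
P_n(A)\le3^{-r}+c_r^{-1}\,\bPi^z_\Delta(A)
\qquad\text{whenever }\Delta\subset B(0,r)\cap B(0,n/2).
\]
So for large $n$ the restrictions of $P_n$ to $\Delta$ have densities with
respect to $\bPi^z_\Delta$, and these are uniformly integrable. By the
Dunford--Pettis theorem, a uniformly integrable sequence has a weakly
convergent subsequence in $L^1$. A diagonal argument over growing discs
$\Delta$ and Kolmogorov's extension theorem now yield a probability measure $P$
and a subsequence along which $P_n(f)\to P(f)$ for all bounded local $f$.

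The measure $P$ is shift-invariant, since a fixed shift changes $P_n$ by
$O(1/n)$ in total variation. It is carried by hard-core configurations, and
by local absolute continuity no four particles lie on a circle. It inherits
\eqref{noholes}, so $F_r$ holds almost surely for all large $r$. Hence almost
every configuration meets every half-plane and, by (i), is admissible for every
$\Delta$. Finally, let $f$ be bounded and local and $\Delta\subset B(0,r)$.
Since $F_r$ does not depend on $\bo_\Delta$, \eqref{finiteDLR} gives
\[
P_n(\one_{F_r}f)=P_n(\one_{F_r}\gamma_\Delta f)
\]
for large $n$. By (ii) this identity passes to $P$. Letting $r\to\infty$ we
obtain $P(f)=P(\gamma_\Delta f)$, which extends to all bounded measurable $f$
by the monotone class theorem. Thus $P$ is a Gibbs measure.

\subsection{Breaking of the mark symmetry}\label{sec-symmetry}

\begin{lemma}\label{lem-interface}
Let $w\in\R^2$. Almost surely under $\gamma_n$, if $B(w,2)$ is empty or
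contains a particle whose mark is not $1$, then $L_1(w)$ occurs.
\end{lemma}

\begin{proof}
If $B(w,2)$ is empty, a site nearest to $w$ is vacant and we are done. So let
$x\in B(w,2)$ be a particle with $\sigma(x)\ne1$.

Call a Delaunay edge \emph{cut} if exactly one of its endpoints has mark $1$.
There are finitely many cut edges, and each triangle has zero or two cut sides.
In each triangle with two cut sides, join their midpoints by a segment. Every
edge belongs to two triangles, so these segments form finitely many disjoint
simple closed polygons. A Delaunay path from $x$ to a particle outside $\La$
and outside all the polygons uses an odd number of cut edges. It therefore
crosses some polygon $Q$ an odd number of times, and $Q$ encloses $x$.

Each $y\in Q$ lies in a triangle with a cut side. If its circumradius exceeds
$2$, then $B(y,3)$ contains a vacant site by Lemma~\ref{lem-disc}. Otherwise
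the triangle (if $m=3$) or its cut side (if $m=2$) is a small frustrated tile
with anchor in $B(y,5)$. So the discs $B(u,5)$ around the bad sites cover $Q$.
Discs belonging to different contours are disjoint and $Q$ is connected, so the
discs of a single contour $\Gamma$ cover $Q$. For any $u_0\in\Gamma$ these
discs lie in $B(u_0,10\,\#\Gamma)$, and hence so does the enclosed point $x$.
Thus $|u_0-w|<12\,\#\Gamma$.
\end{proof}

For $s=1,\dots,q$ let $A_s$ be the local event that $B(0,2)$ is not empty and
all its particles have mark $s$. Lemma~\ref{lem-interface} and
Proposition~\ref{prop-peierls} give $P_n(A_1)\ge\frac23$, and therefore
$P(A_1)\ge\frac23$. Exchanging the marks $1$ and $s$ turns $P$ into a
shift-invariant Gibbs measure $P^{(s)}$ with $P^{(s)}(A_s)\ge\frac23$. The
events $A_1,\dots,A_q$ are disjoint, so $P^{(1)},\dots,P^{(q)}$ are distinct.
This proves Theorem~\ref{thm-general}.\qed

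\subsection{The edge and triangle models}
All three potentials are nonnegative, shift-invariant, and bounded on the tiles
of hard-core configurations. A small edge has $\ell(\tau)\le5\delta_0$. A small
triangle has sides of length at least $\delta_0$ and circumradius at most
$\frac52\delta_0$, so the sine rule gives
$\alpha(\tau)\ge\sin\alpha(\tau)\ge\frac15$. On small tiles we therefore have
$\phi\ge\log(1+\beta/125)$ in the edge model and in triangle model~II, and
$\phi=\beta$ in triangle model~I with $\alpha_0\le\frac15$. In each case
$\beta\ge125\,\ex^{J_*}$ implies \eqref{strong}, and Theorem~\ref{thm-models}
follows from Theorem~\ref{thm-general}.\qed

\begin{thebibliography}{DDG12}

\bibitem[AE16]{AE16} \textsc{S.~Adams} and \textsc{M.~Eyers}, Phase transitions
in Delaunay Potts models, J. Stat. Phys. \textbf{162}, 162--185 (2016).
Numbering as in arXiv:1504.02769.

\bibitem[AE19]{AE19} \textsc{S.~Adams} and \textsc{M.~Eyers}, The
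Widom--Rowlinson model on the Delaunay graph, Electron. J. Probab. \textbf{24},
no.~114, 1--41 (2019).

\bibitem[AH21]{AH21} \textsc{S.~Adams} and \textsc{S.~Horrigan}, Phase
transition for Gibbs Delaunay tessellations with geometric hardcore conditions,
arXiv:2104.05108 (2021).

\bibitem[BBD04]{BBD04} \textsc{E.~Bertin, J.-M.~Billiot} and
\textsc{R.~Drouilhet}, Phase transition in the nearest-neighbor continuum Potts
model, J. Stat. Phys. \textbf{114}, 79--100 (2004).

\bibitem[CCK95]{CCK95} \textsc{J.T.~Chayes, L.~Chayes} and
\textsc{R.~Koteck\'y}, The analysis of the Widom--Rowlinson model by stochastic
geometric methods, Commun. Math. Phys. \textbf{172}, 551--569 (1995).

\bibitem[DDG12]{DDG12} \textsc{D.~Dereudre, R.~Drouilhet} and
\textsc{H.-O.~Georgii}, Existence of Gibbsian point processes with
geometry-dependent interactions, Probab. Theory Relat. Fields \textbf{153},
643--670 (2012).

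\bibitem[FK72]{FK72} \textsc{C.M.~Fortuin} and \textsc{P.W.~Kasteleyn}, On the
random-cluster model~I. Introduction and relation to other models, Physica
\textbf{57}, 536--564 (1972).

\bibitem[Geo88]{Geo88} \textsc{H.-O.~Georgii}, \textit{Gibbs Measures and Phase
Transitions}, de Gruyter, Berlin (1988).

\bibitem[GH96]{GH96} \textsc{H.-O.~Georgii} and \textsc{O.~H\"aggstr\"om},
Phase transition in continuum Potts models, Commun. Math. Phys. \textbf{181},
507--528 (1996).

\bibitem[Gri94]{Gri94} \textsc{G.~Grimmett}, Potts models and random-cluster
processes with many-body interactions, J. Stat. Phys. \textbf{75}, 67--121
(1994).

\bibitem[Hag00]{Hag00} \textsc{O.~H\"aggstr\"om}, Markov random fields and
percolation on general graphs, Adv. Appl. Probab. \textbf{32}, 39--66 (2000).

\bibitem[LL72]{LL72} \textsc{J.L.~Lebowitz} and \textsc{E.H.~Lieb}, Phase
transition in a continuum classical system with finite interactions, Phys.
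Lett. \textbf{39A}, 98--100 (1972).

\bibitem[M{\o}l94]{Mol94} \textsc{J.~M{\o}ller}, \textit{Lectures on Random
Voronoi Tessellations}, Lecture Notes in Statistics \textbf{87}, Springer
(1994).

\bibitem[Pei36]{Pei36} \textsc{R.~Peierls}, On Ising's model of ferromagnetism,
Proc. Cambridge Philos. Soc. \textbf{32}, 477--481 (1936).

\bibitem[PS75]{PS75} \textsc{S.A.~Pirogov} and \textsc{Ya.G.~Sinai}, Phase
diagrams of classical lattice systems, Theoret. Math. Phys. \textbf{25},
1185--1192 (1975).

\bibitem[Rue71]{Rue71} \textsc{D.~Ruelle}, Existence of a phase transition in a
continuous classical system, Phys. Rev. Lett. \textbf{27}, 1040--1041 (1971).

\bibitem[WR70]{WR70} \textsc{B.~Widom} and \textsc{J.S.~Rowlinson}, New model
for the study of liquid-vapor phase transitions, J. Chem. Phys. \textbf{52},
1670--1684 (1970).

\end{thebibliography}
\end{document}
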